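# A short proof of convergence to equilibrium for run and tumble equations with non-uniform kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evans and Yoldaş proved exponential convergence to equilibrium for the planar run and tumble equation with an angle-dependent kernel, and convergence at rate 1/t for the Maxwellian kernel. We give one short, constructive proof of both theorems, under weaker hypotheses and in every dimension. The main simplification is to freeze the velocities and vary the durations of the runs. The final position is then an affine function of the variables, and the minorisation follows from a single linear change of variables.

## 1. Results

Consider, on $\mathbb R^d\times\mathcal V$, the equation

$$
\partial_t f+v\cdot\nabla_x f=\int_{\mathcal V}\lambda(x,v')\kappa(v',v)f(t,x,v')\,dv'-\lambda f,
\qquad \lambda=1-\chi\psi(m),\quad m=v\cdot\nabla M(x).
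$$

A particle runs with constant velocity $v$ and tumbles at rate $\lambda$. Its new velocity has law $K(v,dv')=\kappa(v,v')\,dv'$. Let $P_t$ be the semigroup of this Markov process. As in [1], the solution starting from a probability measure $f_0$ is $f_t=f_0P_t$, and a steady state is an invariant probability measure. We write $\|\mu\|_W=\int W\,d|\mu|$ and $\|\mu\|=\int d|\mu|$.

We always assume:

- **(A)** $0<\chi<1$, and $\psi$ is odd and nondecreasing, with $0<\psi(s)\le1$ for $s>0$.
- **(B)** $M$ is twice differentiable, and $\nabla M$, $\nabla^2M$ are bounded. As $|x|\to\infty$, $M\to-\infty$ and $\nabla^2M\to0$. For large $|x|$, $|\nabla M|\ge m_*>0$.

The kernel is of one of two types:

- **(S)** $d\ge2$, $\mathcal V=V_0\mathbb S^{d-1}$, and $\kappa(v,v')=\kappa_1(\theta)$, where $\theta$ is the angle between $v$ and $v'$. There are $\alpha\in(0,\pi]$ and $\beta>0$ such that $\kappa_1(\theta)\ge\beta$ for $\theta<\alpha$.
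- **(G)** $d\ge1$, $\mathcal V=\mathbb R^d$, and $K(v,\cdot)$ is the standard Gaussian law.

**Theorem 1.** *In case (S) there is a unique steady state $f_\infty$. For every sufficiently small $\gamma>0$, we have $\int e^{-\gamma M}df_\infty<\infty$, and there are $C,\sigma>0$ such that, for all $f_0$ and $t\ge0$,*

$$\|f_t-f_\infty\|_{e^{-\gamma M}}\le Ce^{-\sigma t}\,\|f_0-f_\infty\|_{e^{-\gamma M}}.$$

**Theorem 2.** *In case (G) there is a unique steady state $f_\infty$. For every integer $k\ge1$ there is $C_k$ such that, for all $f_0$ and $t>0$,*

$$\|f_t-f_\infty\|\le C_k\,t^{-k}\int\big(1+|M|^{k+1}+|v|^{2k}\big)\,df_0 .$$

All constants can be computed from the proofs.

### Previous results

For uniform kernels on bounded velocity sets, exponential convergence is due to Calvez, Raoul and Schmeiser [2] in dimension one, to Mischler and Weng [3] for radial signals, and to Evans and Yoldaş [4] for general signals. Fétique [5] allows non-uniform kernels, but requires that a single tumble can turn the particle towards the origin. This excludes small turning angles.

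The two main theorems of Evans and Yoldaş [1] assume (A) and (B). They also assume that $s\psi(s)$ is locally Lipschitz and is locally bounded below by a positive multiple of a power of $|s|$. Both are contained in the theorems above.

- **[1, Theorem 1.1]** is Theorem 1 for $d=2$ and decreasing $\kappa_1$. It is stated with the weight
$$\Big(1-\frac{\gamma m}{1-C_\kappa}-\gamma A\,m\psi(m)\Big)e^{-\gamma M},$$
where $C_\kappa<1$ and $A$ are constants and $\gamma$ is small. Since $m$ is bounded, the bracket lies in $[\frac12,\frac32]$ for small $\gamma$, so the two norms are equivalent.

- **[1, Theorem 1.3]** is Theorem 2 for $k=1$, under the further hypothesis that $M\nabla^2M$ is bounded. It is stated with the weight
$$1+M^2+2mM\Big(1+\frac{\chi}{1+\chi}\psi(m)\Big)+A|v|^2,$$
where $A$ is large. The cross term is at most $\frac12M^2+\frac92m^2$ in absolute value, so this weight is equivalent to $1+M^2+|v|^2$.

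For the particular signal $M=-\sqrt{1+|x|^2}$ and unbounded velocities, Bouin, Evans and Ziviani [6] obtain sharper estimates than Theorem 2, including stretched exponential rates. They do not treat angle-dependent kernels. I know of no earlier proof of [1, Theorem 1.1] other than the original one.

### What is new

We keep the standard scheme of a minorisation and a drift condition, and simplify its parts.

1. The minorisation is the main difficulty in [1]. There it takes six lemmas and a proposition, which use a nonlinear change of variables in the angles and follow a sequence of growing discs around a circle. Lemma 3 replaces all of this, in every dimension and for both kernels. The extension to $d\ge3$ was anticipated in [1, Remark 1.2].
2. In the drift condition we replace $s\psi(s)$ by the primitive of $\psi$, which is convex and Lipschitz. Jensen's inequality then replaces the minimisation of angular integrals in [1]. This removes the extra hypotheses on $\psi$ and the monotonicity of $\kappa_1$.
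3. One elementary estimate, Lemma 5, replaces the geometric and subgeometric Harris theorems quoted in [1]. No ergodic theorem is quoted here.

Several ideas are borrowed. Jump times are a familiar source of densities for piecewise deterministic processes [7, 8]. The shape of the Lyapunov functions comes from [1, 3, 4]. Lemma 5 is a variant of Harris's argument in the spirit of [9, 10]. The passage from integrability in time to exponential decay is Datko's [11].

**Conventions.** Rescaling $x$ and $v$, we take $V_0=1$. Subtracting a constant from $M$, we take $M\le-1$. This leaves the equation unchanged and replaces the weights in Theorems 1 and 2 by equivalent ones. Note that $1-\chi\le\lambda\le2$. We write $B_R$ for the closed ball of radius $R$ about $0$. The constant $C$ may change from line to line.

## 2. Minorisation

**Lemma 3.** *For every $R\ge1$ there are $T,\varepsilon>0$ and a probability measure $\zeta$ such that $\delta_{(x,v)}P_T\ge\varepsilon\zeta$ whenever $|x|,|v|\le R$.*

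*Proof.* **Velocities.** Let $\nu$ be surface measure in case (S) and the Gaussian law in case (G). There are $n\ge1$ and $\eta>0$ such that

$$K^n(v,\cdot)\ge\eta\,\nu\qquad\text{for all }v.\tag{1}$$

In case (G), take $n=\eta=1$. In case (S), take $n=\lceil3\pi/\alpha\rceil$ and divide a shortest arc from $v$ to any $w$ into $n$ equal parts. Restrict the $i$-th intermediate velocity to the open cap of radius $\alpha/3$ about the $i$-th division point. All turning angles are then less than $\alpha$. So $K^n(v,\cdot)$ has density at least $\eta=\beta^na^{n-1}$ at $w$, where $a$ is the area of such a cap.

Let $e_1,\dots,e_{d+1}$ be the vertices of a regular simplex inscribed in the unit sphere. Its inradius is $1/d$. The sets

$$E_j=\{w\in\mathcal V:\ |w|\le1,\ |w-e_j|\le 1/(2d)\}$$

have the same measure $q=\nu(E_j)>0$. If $w_j\in E_j$ for all $j$, then $\max_jw_j\cdot e\ge\frac1d-\frac1{2d}$ for every unit vector $e$. Hence

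$$\Delta:=\operatorname{conv}(w_1,\dots,w_{d+1})\supset B_{1/(2d)}.\tag{2}$$

**Durations.** Put $N=(d+1)n$ and $T=1+6dR$. Let $v_0=v,v_1,v_2,\dots$ be the Markov chain with kernel $K$. Keep only the paths with exactly $N$ tumbles, that is, the $N$-th term of Duhamel's series. For measurable $F\ge0$ this gives

$$
P_TF(x,v)\ge(1-\chi)^Ne^{-2T}\;\mathbb E\int F\Big(x+\sum_{i=0}^Ns_iv_i,\ v_N\Big)\,ds_0\cdots ds_{N-1},\tag{3}
$$

where $s_N=T-\sum_{i<N}s_i$ and the integral is over $s_0,\dots,s_N\ge0$.

Restrict the expectation to the event that $w_j:=v_{jn}\in E_j$ for $j=1,\dots,d+1$. Call the runs numbered $n,2n,\dots,N$ *long*, and the others *short*. Fix all the velocities, and fix the short durations in $[0,1/N]$. Their sum $\tau$ is at most $1$. Every short run has speed at most $R$, since in case (G) the only short run is the initial one. So $y=x+\sum_{i\text{ short}}s_iv_i$ satisfies $|y|\le2R$.

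The final position is

$$y+(T-\tau)w_{d+1}+\sum_{j=1}^ds_{jn}(w_j-w_{d+1}).$$

This is an affine function of the $d$ remaining variables, with Jacobian at most $2^d$ in absolute value. It maps their domain bijectively onto $y+(T-\tau)\Delta$. By (2), this set contains $y+B_{3R}$, and hence $B_R$. The integral in (3) is therefore at least $N^{-N}2^{-d}\int_{B_R}F(\xi,v_N)\,d\xi$.

Applying (1) to each of the $d+1$ blocks of $n$ tumbles, we obtain

$$
P_TF(x,v)\ge(1-\chi)^Ne^{-2T}N^{-N}2^{-d}\,\eta^{d+1}q^d\int_{E_{d+1}}\int_{B_R}F(\xi,w)\,d\xi\,\nu(dw).
$$

The right side is the integral of $F$ against a nonzero measure that does not depend on $(x,v)$. ∎

## 3. Drift

The generator of the process is

$$LF=DF+\lambda\,(KF-F),$$

where $K$ acts on the velocity and $DF(x,v)$ is the right derivative of $s\mapsto F(x+sv,v)$ at $0$.

We need two facts about the kernel. There are constants $\rho<1$ and $c>0$ such that

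$$Km=\rho\,m,\qquad K|m|\ge c\,|\nabla M|.\tag{4}$$

In case (G), take $\rho=0$ and $c=\sqrt{2/\pi}$. In case (S), the law of the new velocity $v'$ is invariant under the orthogonal maps that fix $v$. So its mean is $\rho v$ with $\rho=\mathbb E\cos\theta<1$, and its matrix of second moments has the positive eigenvalues $\mathbb E\cos^2\theta$ and $\mathbb E\sin^2\theta/(d-1)$. Since $|v'\cdot e|\ge(v'\cdot e)^2$ for unit vectors $e$, the smaller eigenvalue serves as $c$.

Let $\Psi(s)=\int_0^s\psi$. By (A), $\Psi$ is even, convex and $1$-Lipschitz, and $0<\Psi(s)\le s\psi(s)$ for $s\ne0$. Define

$$u=\frac m{1-\rho}+\frac\chi2\,\Psi(m),\qquad \delta=\frac{\chi(1-\chi)}6\,\Psi(cm_*)>0.$$

Then $|u|\le C|v|$. Convex functions have one-sided derivatives, so $Du$ exists, and $|Du|\le C|v|^2|\nabla^2M|$.

**Lemma 4.** *For every $r\ge1$ there is $C_r$ such that*

$$L(M+u)\ge2\delta-C_r\mathbf 1_{\{|x|\le C_r\}}\qquad\text{for }|v|\le r.$$

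*Proof.* We have $LM=m$ and $m-\lambda m=\chi m\psi(m)$. By (4),

$$L(M+u)=\chi\Big(m\psi(m)-\frac\lambda2\Psi(m)\Big)+\frac{\chi\lambda}2K[\Psi(m)]+Du.$$

The first term is nonnegative. Jensen's inequality gives $K[\Psi(m)]\ge\Psi(K|m|)\ge\Psi(c|\nabla M|)$. So the second term is nonnegative, and is at least $3\delta$ for large $|x|$. On $|v|\le r$, the third term is bounded and tends to $0$ uniformly as $|x|\to\infty$. ∎

We turn this into Lyapunov functions by the product rule. For smooth $\Phi$ and any $g(x,v)$ for which $Lg$ is defined,

$$L\big[\Phi(M)+\Phi'(M)g\big]=\Phi'(M)\,L(M+g)+\Phi''(M)\,mg.\tag{5}$$

## 4. Convergence

Call a measurable function $W\ge0$ *admissible* if $W$ and $KW$ are locally bounded, $W$ is Lipschitz in $x$ uniformly on bounded sets, and $DW$ exists. All the functions $W$ used below are admissible. For a finite signed measure $\mu$, write $\mu_t=\mu P_t$. Recall that $\|\mu_t\|$ is nonincreasing.

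**Lemma 5.** *Let $W$ be admissible and $\omega$ continuous, both bounded below by a positive constant. Suppose that $\omega\to\infty$ as $|x|+|v|\to\infty$, and that $LW\le b-\omega$ for some $b>0$. Then there is $C$ such that*

$$\|\mu_t\|_W+\int_0^t\|\mu_s\|_\omega\,ds\le C\|\mu\|_W\tag{6}$$

*for all $t\ge0$ and all $\mu$ of total mass zero. Moreover, there is a unique steady state $f_\infty$, and $\int\omega\,df_\infty\le b$.*

*Proof.* Apply Dynkin's formula up to the exit time from a large ball, and let the radius tend to infinity. Fatou's lemma gives

$$P_hW+\int_0^hP_s\omega\,ds\le W+bh\qquad(h\ge0).\tag{7}$$

Assume $\|\mu\|_W<\infty$. Take $h=t/J$, integrate (7) against $|\mu_{jh}|$, and use $|\mu_{jh+s}|\le|\mu_{jh}|P_s$. Summing over $0\le j<J$ and letting $J\to\infty$ gives

$$\|\mu_t\|_W+\int_0^t\|\mu_s\|_\omega\,ds\le\|\mu\|_W+b\int_0^t\|\mu_s\|\,ds<\infty.\tag{8}$$

Take $T,\varepsilon,\zeta$ from Lemma 3 for the bounded set $\{\omega\le4b\}$. The positive and negative parts of $\mu_s$ each have mass $\frac12\|\mu_s\|$. By Markov's inequality, each gives this set mass at least

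$$p=\tfrac12\|\mu_s\|-\tfrac1{4b}\|\mu_s\|_\omega .$$

After time $T$, both therefore dominate $\varepsilon p\zeta$, which cancels in their difference. Thus $\|\mu_{s+T}\|\le\|\mu_s\|-2\varepsilon p$, and this is also true if $p<0$. Equivalently,

$$b\|\mu_s\|\le\tfrac12\|\mu_s\|_\omega+\frac b\varepsilon\big(\|\mu_s\|-\|\mu_{s+T}\|\big).$$

The integral of the last bracket over $[0,t]$ telescopes and is at most $T\|\mu\|$. Substituting in (8) gives

$$\|\mu_t\|_W+\tfrac12\int_0^t\|\mu_s\|_\omega\,ds\le\|\mu\|_W+\frac{bT}\varepsilon\|\mu\|,$$

which proves (6).

In particular, the nonincreasing function $\|\mu_t\|$ is integrable on $[0,\infty)$. Fix a point $z$ and apply this to $\mu=\delta_zP_h-\delta_z$, which has finite $W$-norm by (7). The case $h=1$ shows that $(\delta_zP_j)_{j\in\mathbb N}$ converges in total variation to a probability measure $f_\infty$. The case of general $h$ shows that $f_\infty P_h=f_\infty$.

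Taking $\mu=\delta_{z'}-\delta_z$ shows that $\delta_{z'}P_t\to f_\infty$ for every $z'$. By dominated convergence, $f_0P_t\to f_\infty$ for every probability measure $f_0$, so the steady state is unique.

Finally, replace $\omega$ by $\min(\omega,j)$ in (7) and divide by $h$. Letting $h\to\infty$ and then $j\to\infty$ gives $\int\omega\,df_\infty\le b$. ∎

**Proof of Theorem 1.** Here $u$ and $m$ are bounded. Take $\gamma>0$ so small that $\gamma|u|\le\frac12$ and $\gamma|mu|\le\delta$, and put $W=e^{-\gamma M}(1-\gamma u)$. By (5) and Lemma 4 with $r=1$, there is $b>0$ such that

$$LW=-\gamma e^{-\gamma M}\big(L(M+u)-\gamma mu\big)\le b-\gamma\delta e^{-\gamma M}.$$

So Lemma 5 applies with $\omega=\gamma\delta e^{-\gamma M}$, which is equivalent to $W$. It gives the unique steady state and its moment bound.

Let $\mu$ have mass zero. Using (6) first from time $s$ and then from time $0$, we get

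$$t\,\|\mu_t\|_W\le C\int_0^t\|\mu_s\|_W\,ds\le C'\|\mu\|_W .$$

Hence the $W$-norm is at least halved over every time interval of length $2C'$. Together with (6), this gives $\|\mu_t\|_W\le C\,2^{-t/(2C')}\|\mu\|_W$. Take $\mu=f_0-f_\infty$. ∎

## 5. The Maxwellian kernel

**Proof of Theorem 2.** We first modify $u$ at large speeds. No regularity in $v$ is needed, because $v$ is constant along runs. Put $\ell=(1+\|\nabla M\|_\infty)/(1-\chi)$ and

$$g=u\ \text{ for }|v|\le r,\qquad g=-\ell|v|\ \text{ for }|v|>r.$$

Then $|g|+|u|\le C|v|$, with $C$ independent of $r$. So we can fix $r\ge\max(1,2\delta)$ such that $\lambda|K(g-u)|\le\delta$ everywhere.

For $|v|\le r$, we have $L(M+g)\ge L(M+u)-\delta$. For $|v|>r$, we have $Dg=0$ and $Ku\ge0$, so

$$L(M+g)=m+\lambda\ell|v|+\lambda Kg\ge|v|-\delta\ge\delta.$$

By Lemma 4, therefore,

$$L(M+g)\ge\delta-C\mathbf 1_{\{|x|\le C\}}\qquad\text{for all }(x,v).\tag{9}$$

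For $k\ge1$ and a large constant $\Lambda=\Lambda_k$, set

$$W_k=|M|^{k+1}-(k+1)|M|^kg+\Lambda(1+|v|^{2k}).$$

Young's inequality gives $(k+1)|M|^k|g|\le\frac12|M|^{k+1}+C|v|^{k+1}$. So for large $\Lambda$, the function $W_k$ is equivalent to $1+|M|^{k+1}+|v|^{2k}$.

Apply (5) with $\Phi(s)=(-s)^{k+1}$, and use (9) and $L|v|^{2k}\le C-(1-\chi)|v|^{2k}$. With $C$ independent of $\Lambda$, we get

$$LW_k\le C(1+\Lambda)-2\delta|M|^k+C|M|^{k-1}|v|^2-\Lambda(1-\chi)|v|^{2k}.$$

By Young's inequality, the third term is at most $\delta|M|^k+C'|v|^{2k}$. For large $\Lambda$ it follows that

$$LW_k\le b_k-\omega_k,\qquad\omega_k=\delta\big(|M|^k+|v|^{2k}\big),$$

with a constant $b_k>0$.

Put $W_0=1$. Then $W_{k-1}\le C\omega_k$ for all $k\ge1$. So Lemma 5 gives a unique steady state, and it integrates every $W_k$. For $\mu$ of mass zero, we obtain as before

$$t\,\|\mu_t\|_{W_{k-1}}\le C\int_0^t\|\mu_s\|_{W_{k-1}}\,ds\le C'\|\mu\|_{W_k}.$$

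Apply this with the indices $k,k-1,\dots,1$ on $k$ successive intervals of length $t/k$. The result is $\|\mu_t\|\le Ct^{-k}\|\mu\|_{W_k}$. Finally take $\mu=f_0-f_\infty$, and note that

$$\|\mu\|_{W_k}\le\int W_k\,df_0+\int W_k\,df_\infty\le C\int W_k\,df_0 .\qquad∎$$

## 6. Two remarks

**Theorem 1 holds for every angle-dependent probability density.** The lower bound on $\kappa_1$ was used only to prove (1). Without it, put $\tilde\kappa=\min(\kappa,1)$. The density of $K^2$ at $(v,v')$ is at least $\langle\tilde\kappa(v,\cdot),\tilde\kappa(v',\cdot)\rangle_{L^2}$. This expression is continuous in $(v,v')$, because rotations act continuously on $L^2(\mathbb S^{d-1})$, and it is a positive constant on the diagonal. So $K^2$ satisfies the lower bound in (S), and (1) follows.

**Dimension one.** Let $\mathcal V=\{-1,1\}$, and suppose that a tumble reverses the velocity with probability $p\in(0,1)$. Then (1) holds with counting measure, $n=1$ and $\eta=\min(p,1-p)$. Also (4) holds with $\rho=1-2p$ and $c=1$. So Theorem 1 holds with the same proof. If $p=0$, the motion is free and there is no steady state.
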